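# Every ℤ-Ramsey ultrafilter is selective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corona-García, Fernández-Bretón and Ramos-García proved that a ℤ-Ramsey ultrafilter yields a P-point, so that consistently none exist, and that ℤ-Ramsey P-points and (ℤ,3)-Ramsey ultrafilters are selective. We replace their separate arguments by one short elementary proof of a stronger statement: every ℤ-Ramsey ultrafilter is selective. This was conjectured by Petrenko and Protasov.

## 1. Introduction

Throughout, ℕ = {1, 2, …} and all ultrafilters are nonprincipal. A colouring of [ℤ]ⁿ is *invariant* if it is unchanged by translations. In particular, an invariant colouring of pairs a < b is just a colouring of their differences b − a ∈ ℕ.

An ultrafilter u on ℤ is *(ℤ,n)-Ramsey* if it contains a homogeneous set for every invariant 2-colouring of [ℤ]ⁿ. For n = 2 we say *ℤ-Ramsey*. We use the standard characterization of selectivity [2]: u is *selective* if and only if it contains a homogeneous set for every 2-colouring of pairs, invariant or not.

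A set A ⊆ ℤ is *k-thin* if every positive integer has at most k representations as a difference of two elements of A. We write

D(A) = {b − a : a, b ∈ A, a < b},

and D(u) for the filter generated by the sets D(A) with A ∈ u. Finally, μ(n) = ⌊log₂ n⌋.

### Previous results

Petrenko and Protasov [7] introduced ℤ-Ramsey ultrafilters and conjectured that they are all selective. They proved this for those that contain a 1-thin set, are Q-points, or are (ℤ,4)-Ramsey (Theorem 6 and Corollaries 4 and 5 in the arXiv version).

The strongest results known to me are those of Corona-García, Fernández-Bretón and Ramos-García [3], who leave the conjecture open. Their main results are as follows.

* **(A)** If u is ℤ-Ramsey, then μ(D(u)) is a P-point. Hence it is consistent that there are no ℤ-Ramsey ultrafilters [3, Theorem 4.6, Corollary 4.7].
* **(B)** Every ℤ-Ramsey P-point is selective [3, Theorem 5.6].
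* **(C)** Every (ℤ,3)-Ramsey ultrafilter is selective [3, Theorem 5.1].
* **(D)** If 𝓘 is the F_σ ideal generated by the k-thin sets, then the 𝒫(ℤ)/𝓘-generic ultrafilter is a P-point that is not ℤ-Ramsey [3, Corollary 3.8].

### What is new

**Theorem 1.** *Every ℤ-Ramsey ultrafilter contains a 1-thin set and is selective.*

Selective ultrafilters are trivially ℤ-Ramsey, so the two notions coincide. Theorem 1 removes the P-point hypothesis from (B), and Section 3 deduces all of (A)–(D) from it.

The proof applies the definition three times and uses only divisibility by powers of 3. By comparison, the proof of (A) in [3] tracks both the highest and the lowest binary digits of differences through several inductions and a nested case analysis. The proof of (B) there uses a chain of lemmas separating difference sets, followed by the game characterization of P-points. None of this is needed here. Also, the consistency statement in (A) now requires only a model without selective ultrafilters, such as the random real model, in place of a model without P-points.

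The appendix is independent of the rest. It strengthens the complementary partition theorem [3, Theorem 6.2] and answers the closing question of [3].

### Sources of the ideas

Step 1 below uses Rado's colouring by the last nonzero digit [8]. Its conclusion is a ternary counterpart of [3, Lemmas 4.4 and 4.5(3)], obtained here directly. Step 3 is Petrenko and Protasov's argument for 1-thin sets. The new ingredient is Step 2, which uses the rate of 3-adic convergence of the first homogeneous set to define a second invariant colouring. Comparisons between the lowest and highest digit positions of a number also occur in [3] and in the work of Blass and Hindman [1].

## 2. Proof of Theorem 1

Let u be ℤ-Ramsey. Applying x ↦ −x if necessary, assume ℕ ∈ u. Write each d ∈ ℕ as

$$d=3^{v(d)}w(d),\qquad 3\nmid w(d).$$

**Step 1: u contains a 3-adically convergent set.** Colour each difference d by w(d) mod 3, which is 1 or 2. Let X ∈ u be a homogeneous subset of ℕ. We claim that for each k ≥ 0 there is N_k ∈ ℕ such that all elements of X that are at least N_k are congruent modulo 3^{k+1}.

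Choose a ∈ X whose class modulo 3^{k+1} contains infinitely many elements of X, and put N_k = a. Given b > a in X, choose c > b in X in the class of a. Then

$$c-b\equiv-(b-a)\pmod{3^{k+1}}.$$

If v(b − a) ≤ k, this congruence gives v(c − b) = v(b − a) and w(c − b) ≡ −w(b − a) (mod 3), contradicting homogeneity. So b ≡ a (mod 3^{k+1}), proving the claim.

Any two elements a < b of X are incongruent modulo 3^{v(b−a)+1}. The claim therefore gives

$$a<N_{v(b-a)}\qquad\text{for all }a<b\text{ in }X.\tag{1}$$

**Step 2: u contains a lacunary set.** Colour a difference d *long* if d ≥ N_{v(d)}, and *short* otherwise. Let Y ∈ u be a homogeneous subset of X.

Take a < a′ in Y, put m = v(a′ − a), and choose b ∈ Y with b ≥ a′ + max(N_0, …, N_m). The numbers b − a and b − a′ cannot both be divisible by 3^{m+1}, so at least one of them is long. By homogeneity, all differences of Y are long. Together with (1), this gives b − a ≥ N_{v(b−a)} > a for every pair a < b in Y. That is,

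$$b>2a\qquad\text{for all }a<b\text{ in }Y.\tag{2}$$

**Step 3: u is selective.** Suppose d = b − a with a < b in Y. By (2), b lies in the interval (d, 2d), and no other element of Y does. So d determines b, and hence a. Thus Y is 1-thin.

Now let χ be any 2-colouring of [ℤ]². The rule f(b − a) = χ({a, b}), for a < b in Y, is well defined. Extend f arbitrarily to a 2-colouring of ℕ. Since u is ℤ-Ramsey, there is Z ∈ u with Z ⊆ Y such that f is constant on D(Z). Then Z is homogeneous for χ. ∎

## 3. Deduction of (A)–(D)

As before, we may assume ℕ ∈ u. Note that reflection does not change D(u).

**(A)** Kunen [6] showed that there are no selective ultrafilters after adding ℵ₂ random reals to a model of CH. By Theorem 1, that model has no ℤ-Ramsey ultrafilters.

Theorem 1 also shows that a ℤ-Ramsey ultrafilter u is itself a P-point. To recover the exact statement in (A), we check that μ(D(u)) is isomorphic to u.

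By (2), μ is injective on Y, and μ(b) − μ(b − a) ∈ {0, 1} for all a < b in Y. Since u is selective, this quantity has a constant value ε on the pairs of some Z ∈ u with Z ⊆ Y. Put g(b) = μ(b) − ε. For every W ∈ u with W ⊆ Z,

$$\mu[D(W)]=g[\,W\setminus\{\min W\}\,].$$

So μ(D(u)) is the image of u under a map that is injective on a member of u. It is therefore selective, and in particular a P-point.

**(B)** This is a special case of Theorem 1.

**(C)** Given an invariant 2-colouring of pairs, colour each triple a < b < c by the colour of {a, b}. An infinite subset of ℕ that is homogeneous for the triples is homogeneous for the pairs. Hence a (ℤ,3)-Ramsey ultrafilter is ℤ-Ramsey, and Theorem 1 applies.

**(D)** As in [3], we use the standard fact that for an F_σ ideal 𝓘 containing the finite sets, forcing with 𝒫(ℤ)/𝓘 adds no reals and the generic ultrafilter is a P-point disjoint from 𝓘 [5, Observation 2.4]. The ideal in (D) contains every 1-thin set. So the generic ultrafilter contains no 1-thin set, and by Theorem 1, applied in the extension, it is not ℤ-Ramsey. ∎

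More generally, Theorem 1 shows that every non-selective P-point fails to be ℤ-Ramsey.

## Appendix. Large homogeneous sets

Theorem 6.2 of [3] states that every invariant finite colouring of [ℤ]² has a homogeneous set that is not k-thin for any k. Question 6.6 of [3] asks whether the homogeneous set can be chosen outside the ideal generated by the k-thin sets. It can, for all k at once.

**Theorem 2.** *Every invariant finite colouring of [ℤ]² has a homogeneous set that is not a finite union of k-thin sets for any k.*

As in [3], we fix a minimal idempotent p of (βℕ, +) and join finite configurations together. The difference is that our configurations are cubes. Write A − x = {n ∈ ℕ : n + x ∈ A}. We use two standard facts.

* **(F1)** Every member of p has a subset A ∈ p such that A − x ∈ p for all x ∈ A [4, Lemma 4.14].
* **(F2)** For all B ∈ p and m, C ∈ ℕ, there are t_1, …, t_m ∈ ℕ such that B contains every number t_j + Σ_{i<j} c_i t_i with j ≤ m and integers 0 ≤ c_i ≤ C. This is a case of the theorem that central sets contain images of first entries matrices [4, Theorem 15.5].

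**Proof.** We first show that for every B ∈ p and m ∈ ℕ there is a set Q of integers with

$$\min Q=0,\qquad |Q|=2^m,\qquad |D(Q)|\le 3^m,\qquad D(Q)\subseteq B.\tag{3}$$

Apply (F2) with C = 2^m, and recursively put s_j = t_j + Σ_{i<j} s_i. Let Q be the set of subset sums of s_1, …, s_m. These sums are distinct because s_j > Σ_{i<j} s_i. Every element of D(Q) has the form

$$s_j+\sum_{i<j}\varepsilon_i s_i=t_j+\sum_{i<j}(1+\varepsilon_i)s_i,\qquad \varepsilon_i\in\{-1,0,1\}.$$

There are at most 3^m such numbers. Since Σ_{i<j} s_i = Σ_{i<j} 2^{j−1−i} t_i, the coefficient of each t_i with i < j in the expansion of the right side lies between 0 and 2^m. So these numbers belong to B, proving (3).

Regard the given colouring as a colouring of differences, and choose a monochromatic A ∈ p as in (F1). Write D₀(S) = D(S) ∪ {0}. We construct finite sets {1} = F_0 ⊆ F_1 ⊆ ⋯ with D(F_m) ⊆ A.

Given F = F_{m−1}, choose Q_m satisfying (3) for

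$$B=\bigcap_{d\in D_0(F)}(A-d)\in p.$$

The finite sumset E = D₀(F) + D₀(Q_m) is then contained in A ∪ {0}. So there is g ∈ ⋂_{e∈E}(A − e). Put

$$F_m=F\cup(\max F+g+Q_m).$$

Differences within either part lie in A. Differences between the two parts lie in g + E ⊆ A. Hence X = ⋃ F_m is homogeneous.

Suppose X were a union of r sets, each k-thin. Then each Q_m would have a k-thin subset T with |T| ≥ 2^m/r. Counting pairs by their differences gives

$$\binom{|T|}{2}\le k\,|D(Q_m)|\le k\,3^m,$$

which is false for large m. ∎

## References

1. A. Blass and N. Hindman, *On strongly summable ultrafilters and union ultrafilters*, Trans. Amer. Math. Soc. 304 (1987).
2. D. Booth, *Ultrafilters on a countable set*, Ann. Math. Logic 2 (1970), 1–24.
3. J. A. Corona-García, D. J. Fernández-Bretón and U. A. Ramos-García, *ℤ-Ramsey ultrafilters*, arXiv:2606.09761 (2026).
4. N. Hindman and D. Strauss, *Algebra in the Stone–Čech Compactification*, 2nd ed., De Gruyter, 2012.
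5. M. Hrušák and J. Verner, *Adding ultrafilters by definable quotients*, Rend. Circ. Mat. Palermo 60 (2011), 445–454.
6. K. Kunen, *Some points in βN*, Math. Proc. Cambridge Philos. Soc. 80 (1976), 385–398.
7. O. Petrenko and I. Protasov, *Selective and Ramsey ultrafilters on G-spaces*, Notre Dame J. Formal Logic 58 (2017), 453–459; arXiv:1310.1827.
8. R. Rado, *Studien zur Kombinatorik*, Math. Z. 36 (1933).
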